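\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\bond}{(\rho\alpha\beta)}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title[Far-Field Decay in Multilattices]{A Short Proof of Far-Field Decay for Dislocations in Multilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olson, Ortner, Wang and Zhang showed that the strains and shifts of the core corrector of a straight dislocation in a multilattice decay like $r^{-2}\log r$. We give a short, self-contained proof of this theorem. The residual forces of the continuum predictor are never computed: their leading part is invariant under dilations, and a corrector of finite energy can exist only if that part vanishes. The rest of the proof consists of one Fourier multiplier bound and one scalar inequality.
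\end{abstract}

\maketitle

\section{Introduction}

A dislocation is usually simulated on a finite domain, outside which the atoms are held at the positions predicted by linear elasticity. The resulting error depends on the decay of the \emph{core corrector}, the difference between the true equilibrium and this prediction. For Bravais lattices, Ehrlacher, Ortner and Shapeev \cite{EOS} proved that the strain of the corrector is $O(r^{-2}\log r)$ at distance $r$ from the core. Chen, Nazar and Ortner \cite{CNO} allowed interactions of infinite range. Olson, Ortner, Wang and Zhang \cite{OOWZ} obtained the same rate in multilattices, for both the strain and the relative shifts of the species. In this paper we give a simpler proof of their theorem.

The proof in \cite{OOWZ}, which is the only one we know for multilattices, has three parts. First, the forces on the predictor are expanded, matched with the Cauchy--Born equations, and put in divergence form by a lemma of \cite{EOS}. That lemma needs the total force to vanish, a condition that Braun and Hudson \cite{BH} have recently analysed for Bravais lattices. Second, decay estimates for the blocks of the Green's matrix are taken from \cite{OO}, where they are derived by comparison with the continuum Green's function. Third, a preliminary decay rate is obtained by cutting off the Green's function away from the branch cut, and is then improved.

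Our main observation is that the first part follows from the hypothesis that an equilibrium exists. Up to a harmless error, the residual of the predictor is a continuum functional invariant under dilations. The equilibrium equation makes this functional bounded in the energy norm. In two dimensions the dilates of a test function tend weakly to zero in the energy space, so the functional vanishes. This one argument covers the elasticity equations, the equilibrium of the shifts and the balance of forces.

The other two parts also become shorter. We estimate only the operator that maps stresses to strains, whose symbol has order zero and needs no division into blocks. We then treat every effect of the slip as a source on a half-strip. The Cauchy--Schwarz inequality controls this source, so the cut-off argument is not needed.

Two ideas are taken from \cite{EOS}, and both are also used in \cite{OOWZ}: moving the branch cut away from the point of interest, and absorbing the quadratic term by an iteration over dyadic radii. The comparison of lattice sums with continuum weak forms through an interpolant is in the spirit of \cite{OT}. The passage from symbol bounds to kernel bounds is standard \cite[Ch.~VI]{Stein}. All of these steps are proved below. The only outside input is the classical form of the continuum dislocation field, stated in \eqref{eq:volterra}.

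\subsection{Outline}
Section~\ref{sec:model} describes the model and states the theorem, and Section~\ref{sec:concl} comments on the scope of the argument. The predictor is treated in Section~\ref{sec:pred} and the decay estimate is proved in Section~\ref{sec:reg}.

\subsection{Notation}
We write $\jb{\ell}=2+|\ell|$. For lattice functions, $(f,g)=\sum_\ell f(\ell)\cdot g(\ell)$ and $\|f\|=(f,f)^{1/2}$. A \emph{test function} is a finitely supported displacement. The constants in $\lesssim$ and $O(\cdot)$ may depend on the model, on the equilibrium and on fixed radii or lattice vectors. They do not depend on the lattice site or the test function.

\section{Model Problem and Main Result}\label{sec:model}

The setting is that of \cite{OOWZ}.

\subsection{Kinematics}
Let $\Lambda\subset\R^2$ be the Bravais lattice obtained by projecting the crystal along the dislocation line, and let $\Sc\ni0$ be the finite set of species. A displacement is a family $u=(u_\alpha)_{\alpha\in\Sc}$ of maps $\Lambda\to\R^3$. We also write $u=(U,p)$, where $U=u_0$ and $p_\alpha=u_\alpha-u_0$ are the shifts. For a finite interaction range $\Rc\subset\Lambda\times\Sc\times\Sc$, put
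\[
D_{\bond}u(\ell)=u_\beta(\ell+\rho)-u_\alpha(\ell),\qquad
Du=(D_{\bond}u)_{\bond\in\Rc},\qquad
\Uc=\{u:\|Du\|<\infty\}.
\]

As in \cite{OOWZ}, the kernel of $D$ consists of the constant displacements. Equivalently, any two atoms are joined by a path of bonds. Translating such a path gives, for fixed $\sigma,\tau\in\Lambda$ and $\alpha,\beta\in\Sc$, an identity
\begin{equation}\label{eq:path}
v_\beta(\ell+\sigma)-v_\alpha(\ell+\tau)=\sum_{j=1}^n\pm D_{t_j}v(\ell+\sigma_j),
\end{equation}
in which the signs, the $t_j\in\Rc$ and the $\sigma_j\in\Lambda$ do not depend on $\ell$ or $v$. Hence for every $f:\Lambda\to\R^3$ there is an $F$ such that, for all test functions $v$,
\begin{equation}\label{eq:dual}
\sum_\ell f(\ell)\cdot\big(v_\beta(\ell+\sigma)-v_\alpha(\ell+\tau)\big)=(F,Dv),
\qquad |F(k)|\le\sum_{j=1}^n|f(k-\sigma_j)|.
\end{equation}
We measure strains and shifts together by the local oscillation
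\[
\osc_r u(\ell)=\max\big\{|u_\beta(k)-u_\alpha(k')| : \alpha,\beta\in\Sc,\ |k-\ell|\le r,\ |k'-\ell|\le r\big\}.
\]
By \eqref{eq:path}, $\osc_ru$ is bounded by a finite sum of translates of $|Du|$. In particular, it belongs to $\ell^2$ when $u\in\Uc$.

\subsection{Energy}
The site potential $V:(\R^3)^\Rc\to\R$ is $C^4$ with bounded derivatives. We set $s=\nabla V(0)$ and $A=\nabla^2V(0)$, and assume that the perfect crystal is a stable equilibrium.

\begin{assumption}\label{as:stab}
There is $\gamma>0$ such that $(s,Dv)=0$ and $(ADv,Dv)\ge\gamma\|Dv\|^2$ for all test functions $v$.
\end{assumption}

Given the predictor $u^0$ defined below, the energy of a corrector $u$ is
\[
\mathcal E(u)=\sum_{\ell\in\Lambda}\Big(V\big(Du^0(\ell)+Du(\ell)\big)-V\big(Du^0(\ell)\big)\Big).
\]
We only use its variations in the direction of test functions, which are finite sums.

\subsection{Slip Invariance}
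Let $\mathsf b=(\mathsf b_1,0,\mathsf b_3)$ be the Burgers vector and $b=(\mathsf b_1,0)\in\Lambda$ its projection. Let $\hat x$ be the position of the core. The \emph{slip line} $\{x_2=\hat x_2\}$ contains no lattice site, and the branch cut is $\Gamma=\{x_2=\hat x_2,\ x_1\ge\hat x_1\}$. Above the slip line the operators $S_0$, $S$ and $R$ act as the identity. Below it they act by
\[
S_0w(x)=w(x-b)-\mathsf b,\qquad Sw(x)=w(x-b),\qquad Rw(x)=w(x+b).
\]
Thus $S$ permutes the lattice sites and $R=S^{-1}$. Let $\Omega_\Gamma$ be the half-plane $\{x_1\ge\hat x_1\}$ with a fixed disc about $\hat x$ removed, and define
\[
e=\begin{cases}RDS_0u^0&\text{in }\Omega_\Gamma,\\ Du^0&\text{elsewhere,}\end{cases}
\qquad
\tilde Du=\begin{cases}RDSu&\text{in }\Omega_\Gamma,\\ Du&\text{elsewhere.}\end{cases}
\]
The operator $\tilde D_\rho$ is obtained in the same way from $D_\rho U(\ell)=U(\ell+\rho)-U(\ell)$. The admissible correctors form an open set $\mathcal A\subset\Uc$, whose precise form plays no role here. Slip invariance is the condition
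\begin{equation}\label{eq:slip}
V\big(Du^0(\ell)+Du(\ell)\big)=V\big(e(\ell)+\tilde Du(\ell)\big)
\qquad\text{for all }\ell\in\Lambda,\ u\in\mathcal A.
\end{equation}
Differentiating it, we see that a critical point $u\in\mathcal A$ of $\mathcal E$ satisfies
\begin{equation}\label{eq:EL}
\big(\nabla V(e+\tilde Du),\tilde Dv\big)=0\qquad\text{for all test functions }v.
\end{equation}

\subsection{Continuum-Elasticity Predictor}
Let $U^{\rm lin}$ be the classical Volterra dislocation for the linearised Cauchy--Born tensor; see \cite[Ch.~13]{HL} and the discussion in \cite[\S2.2]{BH}. It is smooth off $\Gamma$ and satisfies
\begin{equation}\label{eq:volterra}
U^{\rm lin}(x+)-U^{\rm lin}(x-)=-\mathsf b\quad\text{on }\Gamma\setminus\{\hat x\},\qquad
\nabla U^{\rm lin}(x)=H(x-\hat x)\quad\text{off }\Gamma.
\end{equation}
Here $x\pm$ denotes the limit from above or below, and $H$ is smooth on $\R^2\setminus\{0\}$ and homogeneous of degree $-1$.

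Let $\eta$ be a smooth nondecreasing function with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. With $\arg\in(0,2\pi)$, put
\[
\zeta(x)=x-\frac{b}{2\pi}\,\eta\big(|x-\hat x|/\hat r\big)\arg(x-\hat x).
\]
This is the map of \cite{EOS} that is adopted in \cite{OOWZ}, where the factor $1/2\pi$ is missing from the displayed formula. It preserves horizontal lines, moves points by at most $|b|$, and has $\nabla\zeta=I+O(1/\hat r)$. We fix $\hat r$ large, so that $\zeta$ is a diffeomorphism of $\R^2\setminus\Gamma$. The predictor is $u^0=(U^0,p^0)$, where
\begin{equation}\label{eq:pred}
U^0=U^{\rm lin}\circ\zeta^{-1},\qquad p^0_\alpha=\mathsf L_\alpha\nabla U^0 .
\end{equation}
The $\mathsf L_\alpha:\R^{3\times2}\to\R^3$ are constant linear maps with $\mathsf L_0=0$. In \cite{OOWZ} they are given by the linearised Cauchy--Born equation for the shifts. We shall not need their values.

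\subsection{Main Result}

\begin{theorem}[Decay of the corrector, \cite{OOWZ}]\label{thm}
Suppose that Assumption~\ref{as:stab} and the slip invariance \eqref{eq:slip} hold, and let $u=(U,p)\in\mathcal A$ be a critical point of $\mathcal E$. Then, for every $r>0$,
\begin{equation}\label{eq:main}
\osc_ru(\ell)\lesssim\jb{\ell}^{-2}\log\jb{\ell}\qquad\text{for all }\ell\in\Lambda.
\end{equation}
In particular, for each $\rho\in\Lambda$ and $\alpha\in\Sc$ and all large $|\ell|$,
\[
|\tilde D_\rho U(\ell)|\lesssim|\ell|^{-2}\log|\ell|,\qquad
|p_\alpha(\ell)|\lesssim|\ell|^{-2}\log|\ell|.
\]
\end{theorem}

\begin{proof}[Idea of the proof]
The strain $e$ is homogeneous of degree $-1$ up to an error $O(|\ell|^{-2})$ (Lemma~\ref{lem:pred}). By scaling, the homogeneous part contributes a stress of size only $O(|\ell|^{-2})$ (Lemma~\ref{lem:scale}). So $u$ solves the linear equations of the perfect crystal with a small source, plus a source on a half-strip that we can place on either side of the core (Lemma~\ref{lem:lin}). A kernel bound (Lemma~\ref{lem:green}) turns this into a scalar inequality for $\osc_ru$, which is solved in Section~\ref{sec:final}.
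\end{proof}

\section{Conclusion}\label{sec:concl}

The decay theorem rests on three facts: the perfect crystal is stable, the strain of the predictor is asymptotically homogeneous, and the corrector has finite energy. The proof uses only the second and third derivatives of $V$. It applies unchanged to a crystal under residual stress, to any maps $\mathsf L_\alpha$, and to a field $U^{\rm lin}$ that contains a line force as in \cite{BH}.

As in \cite{OOWZ}, the existence of a critical point is a hypothesis. The Cauchy--Born equations matter because without them no critical point in $\Uc$ can exist (Remark~\ref{rem:CB}). The differentiability of $\mathcal E$ on the energy space, which is a separate theorem of \cite{OOWZ}, is neither used nor reproved here.

\section{Proofs: The Predictor and its Residual}\label{sec:pred}

Call $f$ \emph{homogeneous} if it is smooth on $\R^2\setminus\{0\}$ and $f(tx)=t^{-1}f(x)$ for $t>0$. We put $f(0)=0$. Such an $f$ is locally integrable and has $|\nabla f(x)|\lesssim|x|^{-2}$. Hence, for fixed $\sigma\in\Lambda$ and a fixed bounded function $\chi$ with compact support and integral one,
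\begin{equation}\label{eq:freeze}
|f(\ell+\sigma)-f(\ell)|+\Big|\int f(x)\chi(x-\ell)\,dx-f(\ell)\Big|\lesssim\jb{\ell}^{-2}.
\end{equation}

\subsection{The Strain of the Predictor}

\begin{lemma}\label{lem:pred}
There is a homogeneous $h$ such that $|e(\ell)-h(\ell)|\lesssim\jb{\ell}^{-2}$.
\end{lemma}

\begin{proof}
For large $x\notin\Gamma$ we have $\zeta^{-1}(x)=x+O(1)$ and $\nabla\zeta^{-1}(x)=I+O(|x|^{-1})$. By \eqref{eq:volterra} and \eqref{eq:pred},
\[
\nabla U^0(x)=H(x)+O(|x|^{-2}),\qquad p^0_\alpha(x)=\mathsf L_\alpha H(x)+O(|x|^{-2}).
\]
Translation by $b$ changes $H$ by $O(|x|^{-2})$. So, off the slip line, the same expansions hold for $S_0u^0=(S_0U^0,Sp^0)$.

Moreover, $S_0U^0$ extends continuously across $\Gamma$ far from the core. Indeed, let $x\in\Gamma$ be large. As $y\to x$ from above, $\zeta^{-1}(y)\to x$ from above, because the argument tends to $0$. As $y\to x$ from below, $\zeta^{-1}(y-b)\to x$ from below, because the argument tends to $2\pi$. The two limits of $S_0U^0$ are therefore $U^{\rm lin}(x+)$ and $U^{\rm lin}(x-)-\mathsf b$, and these are equal.

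For large $\ell$, the value $e_{\bond}(\ell)$ is either a difference of $u^0$ along a segment that avoids $\Gamma$, or a difference of $S_0u^0$ along a segment that meets the slip line at most in $\Gamma$. Integrating the gradient along the segment proves the lemma, with $h_{\bond}=H\rho+(\mathsf L_\beta-\mathsf L_\alpha)H$.
\end{proof}

\subsection{The Scaling Argument}
The next lemma replaces the computation of the residual forces.

\begin{lemma}\label{lem:scale}
Let $f$ be homogeneous with values in $(\R^3)^\Rc$, and let $\lambda(v)$ be a linear function of finitely many values of $v$. For test functions $v$, put $L(v)=(f,Dv)+\lambda(v)$. If $L(v)=(F,Dv)$ for some $F\in\ell^2$, then $L(v)=(g,Dv)$ for some $g$ with $|g(\ell)|\lesssim\jb{\ell}^{-2}$.
\end{lemma}

\begin{proof}
After a linear relabelling of the sites we may take $\Lambda=\Z^2$. Let $D_1,D_2$ be the forward differences in the coordinate directions, and write $v=(Z,q)$ in displacement--shift form.

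Write $L_1\equiv L_2$ if $L_1(v)-L_2(v)=(g,Dv)$ for a fixed $g$ with $|g(\ell)|\lesssim\jb{\ell}^{-2}$. We must show that $L\equiv0$. By \eqref{eq:dual}, changing the coefficient of a difference $v_\beta(\ell+\sigma)-v_\alpha(\ell+\tau)$ by $O(\jb{\ell}^{-2})$ does not change the class of a functional. In particular, $\lambda(v)\equiv c\cdot Z(0)$ for some $c\in\R^3$.

\emph{Step 1: passage to the continuum.} We have
\[
D_{\bond}v(\ell)=Z(\ell+\rho)-Z(\ell)+q_\beta(\ell+\rho)-q_\alpha(\ell),
\]
and $Z(\ell+\rho)-Z(\ell)$ is a sum of $|\rho_1|$ translates of $\sgn(\rho_1)D_1Z$ and $|\rho_2|$ translates of $\sgn(\rho_2)D_2Z$. Shifting the summation index moves each translation onto $f$. By \eqref{eq:freeze},
\[
(f,Dv)\equiv\sum_{\bond}\sum_\ell f_{\bond}(\ell)\cdot\big(\rho_1D_1Z+\rho_2D_2Z+q_\beta-q_\alpha\big)(\ell).
\]
Let $\varphi(t)=\max(1-|t|,0)$, and let a bar denote bilinear interpolation. Then
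\begin{align*}
\bar q(x)&=\sum_\ell q(\ell)\,\varphi(x_1-\ell_1)\,\varphi(x_2-\ell_2),\\
\partial_1\bar Z(x)&=\sum_\ell D_1Z(\ell)\,\one_{(0,1)}(x_1-\ell_1)\,\varphi(x_2-\ell_2),
\end{align*}
and similarly for $\partial_2\bar Z$. Each kernel here has integral one. A second use of \eqref{eq:freeze} gives $L\equiv L^{\rm c}$, where
\begin{equation}\label{eq:Lc}
L^{\rm c}(v)=c\cdot\bar Z(0)+\sum_{\bond}\int_{\R^2}f_{\bond}\cdot\big(\nabla\bar Z\,\rho+\bar q_\beta-\bar q_\alpha\big)\,dx.
\end{equation}
Since $\jb{\ell}^{-2}$ is square summable, the hypothesis gives $L^{\rm c}(v)=(F',Dv)$ with $F'\in\ell^2$.

\emph{Step 2: dilation.} Fix a test function $v$. For an integer $n\ge1$, let $v^n$ be the restriction to $\Z^2$ of
\[
x\mapsto\big(\bar Z(x/n),\ n^{-1}\bar q(x/n)\big).
\]
This function is continuous and is bilinear on every unit square, so it is the interpolant of $v^n$. The substitution $x=ny$ in \eqref{eq:Lc} and the homogeneity of $f$ now give $L^{\rm c}(v^n)=L^{\rm c}(v)$.

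On the other hand, $|Dv^n|\le C_v/n$, and $Dv^n$ is supported in $\{|\ell|\le C_vn\}$. Thus $Dv^n$ is bounded in $\ell^2$ and tends to zero pointwise, hence weakly. Therefore
\[
L^{\rm c}(v)=\lim_{n\to\infty}(F',Dv^n)=0,
\]
and so $L\equiv0$.
\end{proof}

\begin{remark}\label{rem:CB}
We apply the lemma with $f=Ah$. The identity $L^{\rm c}=0$ is then a weak form of the linearised Cauchy--Born equations for the displacement and the shifts, with a point force $c$ at the core. The vector $c$ corresponds to the residual stress term in the force balance of \cite{BH}.
\end{remark}

\section{Proofs: Regularity}\label{sec:reg}

From now on $u$ is the critical point of Theorem~\ref{thm}. It suffices to prove \eqref{eq:main} for large $r$. We put
\[
a=\osc_ru\in\ell^2,\qquad \Sigma^\pm=\{k\in\Lambda:|k_2|\le r,\ \pm k_1\ge-r\}.
\]

\subsection{Linearised Problem}
Passing from $u$ to $Su$ moves the branch cut from the right of the core to the left. It moves each site by at most $|b|$, so
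\begin{equation}\label{eq:osc}
\osc_ru\le\osc_{r+|b|}Su,\qquad \osc_rSu\le\osc_{r+|b|}u .
\end{equation}
In particular, both $u^+=u$ and $u^-=Su$ belong to $\Uc$.

\begin{lemma}\label{lem:lin}
If $r$ is large enough, there are $F^\pm\in\ell^2$ such that $(ADu^\pm,Dv)=(F^\pm,Dv)$ for all test functions $v$, and
\begin{equation}\label{eq:F}
|F^\pm(k)|\lesssim\jb{k}^{-2}+a(k)^2+\one_{\Sigma^\pm}(k)\big(\jb{k}^{-1}+a(k)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $D^+=\tilde D$, $e^+=e$ and $D^-=S\tilde DR$, $e^-=Se$. Let $E^\pm=e^\pm+D^\pm u^\pm$, so that $E^-=SE^+$. Since $S$ is a permutation of the sites, \eqref{eq:EL} applied to $v$ and to $Rv$ gives
\begin{equation}\label{eq:ELpm}
\big(\nabla V(E^\pm),D^\pm v\big)=0 .
\end{equation}
By Lemma~\ref{lem:pred} and \eqref{eq:freeze}, $|e^\pm(k)-h(k)|\lesssim\jb{k}^{-2}$.

\emph{The operators $J^\pm=D^\pm-D$.} Let $X_\rho$ be the set of sites $\ell$ for which $\ell$ and $\ell+\rho$ lie on opposite sides of the slip line. Outside $X_\rho$, both $RD_{\bond}S$ and $SD_{\bond}R$ agree with $D_{\bond}$. On $X_\rho$ they move the end point $\ell+\rho$ by $\sgn(\rho_2)b$ and by $-\sgn(\rho_2)b$, respectively. Now $D^+$ equals $RDS$ in $\Omega_\Gamma$ and $D$ elsewhere, while $D^-$ equals $D$ where $S\one_{\Omega_\Gamma}=1$ and $SDR$ elsewhere. Hence
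\begin{equation}\label{eq:J}
J^\pm_{\bond}v(\ell)=\one_{C^\pm_\rho}(\ell)\Big(v_\beta\big(\ell+\rho\pm\sgn(\rho_2)b\big)-v_\beta(\ell+\rho)\Big),
\end{equation}
where $C^\pm_\rho$ differs from $X_\rho\cap\{\pm\ell_1\ge0\}$ by finitely many sites. The set $X_\rho$ lies in a horizontal strip and is invariant under translation by $b$. So $C_\rho^\pm$ differs from its translates by $b$ and $-b$ in finitely many sites. The sum $(s,J^\pm v)$ therefore telescopes to a linear function of finitely many values of $v$.

\emph{Linearisation.} We drop the sign from $E^\pm$, $e^\pm$, $J^\pm$ and $\Sigma^\pm$. Since $(s,Dv)=0$, equation \eqref{eq:ELpm} can be written as
\begin{equation}\label{eq:split}
(ADu^\pm,Dv)+\underbrace{(Ah,Dv)+(s,Jv)}_{=:L(v)}=-(N,Dv)-\big(\nabla V(E)-s,Jv\big),
\end{equation}
where
\[
N=\big(\nabla V(E)-s-AE\big)+A(e-h)+AJu^\pm .
\]
Each component of $D^\pm u^\pm(\ell)$ or $Ju^\pm(\ell)$ is a difference of two values of $u$ within distance $r_0=\max_\Rc|\rho|+2|b|$ of $\ell$. Thus
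\[
|E(\ell)|\lesssim\jb{\ell}^{-1}+\osc_{r_0}u(\ell),\qquad |Ju^\pm(\ell)|\lesssim\one_\Sigma(\ell)\osc_{r_0}u(\ell).
\]
As $|\nabla V(E)-s-AE|\lesssim|E|^2$, the field $N$ obeys the bound \eqref{eq:F}.

Next, $|\nabla V(E)-s|\lesssim|E|$. By \eqref{eq:J} and \eqref{eq:dual}, the last pairing in \eqref{eq:split} equals $(N',Dv)$, where $|N'(k)|$ is bounded by a constant times the maximum of $|E|$ over the sites of $\bigcup_\rho C^\pm_\rho$ within a fixed distance of $k$. That distance does not depend on $r$. So, for large $r$,
\[
|N'(k)|\lesssim\one_\Sigma(k)\big(\jb{k}^{-1}+a(k)\big).
\]

The right-hand side of \eqref{eq:F} belongs to $\ell^2$, because $a\in\ell^2$ and $\Sigma$ lies in a strip. Hence \eqref{eq:split} reads
\[
L(v)=-(ADu^\pm+N+N',Dv),\qquad ADu^\pm+N+N'\in\ell^2 .
\]
Lemma~\ref{lem:scale} gives $L(v)=(g,Dv)$ with $|g(k)|\lesssim\jb{k}^{-2}$. We take $F^\pm=-g-N-N'$.
\end{proof}

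\subsection{Green's Function}

\begin{lemma}\label{lem:green}
Let $w\in\Uc$ and $F\in\ell^2$ satisfy $(ADw,Dv)=(F,Dv)$ for all test functions $v$. Then, for every $r'>0$,
\[
\osc_{r'}w(\ell)\lesssim\sum_k\jb{\ell-k}^{-2}|F(k)| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:path} it suffices to bound $|Dw(\ell)|$. Take $\Lambda=\Z^2$ again, and put $\hat v(\xi)=\sum_\ell \ee^{-i\xi\cdot\ell}v(\ell)$ for $\xi\in[-\pi,\pi]^2$. The symbol of $D$ is the matrix $B(\xi)$ given by
\[
(B(\xi)z)_{\bond}=\ee^{i\xi\cdot\rho}z_\beta-z_\alpha .
\]
By Plancherel's theorem and the continuity of $B$, Assumption~\ref{as:stab} gives $B^*AB\ge\gamma B^*B$ for every $\xi$. Applying \eqref{eq:path} to the plane wave $\ee^{i\xi\cdot\ell}z$ gives
\begin{equation}\label{eq:B}
|\xi|\,|z_0|+\sum_{\alpha\ne0}|z_\alpha-z_0|\lesssim|B(\xi)z| .
\end{equation}
So $P=B(B^*AB)^{-1}B^*$ is defined and smooth on the torus away from $\xi=0$.

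\emph{Representation.} By \eqref{eq:path}, $D_1w\in\ell^2$, and $D_1$ commutes with $D$. Hence $(\ee^{i\xi_1}-1)\widehat{Dw}=B\,\widehat{D_1w}$, and so $\widehat{Dw}(\xi)=B(\xi)z(\xi)$ for some $z(\xi)$, for almost every $\xi$. The equation says that $B^*(A\widehat{Dw}-\hat F)=0$. Solving for $z$ gives $\widehat{Dw}=P\hat F$.

\emph{Symbol bounds.} Substitute $z_0=y_0/|\xi|$ and $z_\alpha=z_0+y_\alpha$ for $\alpha\neq0$, and write $Bz=My$. This substitution is invertible, so
\[
P=M(M^*AM)^{-1}M^*.
\]
The entries of $M$ are trigonometric polynomials or have the form $(\ee^{i\xi\cdot\rho}-1)/|\xi|$. Thus $|\nabla^jM|\lesssim|\xi|^{-j}$. By \eqref{eq:B}, $|My|\gtrsim|y|$, so $(M^*AM)^{-1}$ is bounded. The product rule and the formula for the derivative of an inverse now give
\[
|\nabla^jP(\xi)|\lesssim|\xi|^{-j},\qquad 0\le j\le3 .
\]

\emph{Kernel bound.} We have shown that $Dw=K*F$, where $K(\ell)=(2\pi)^{-2}\int \ee^{i\xi\cdot\ell}P(\xi)\,d\xi$ is bounded. Let $\psi$ be smooth, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. For $\ell\ne0$, split
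\[
P=\psi(|\ell|\xi)P+\big(1-\psi(|\ell|\xi)\big)P.
\]
The first term contributes $O(|\ell|^{-2})$ to $K(\ell)$, by the size of its support. The second is smooth on the torus. Three integrations by parts bound its contribution by a constant times
\[
|\ell|^{-3}\int_{|\xi|\ge1/(2|\ell|)}|\xi|^{-3}\,d\xi\lesssim|\ell|^{-2}.
\]
Hence $|K(\ell)|\lesssim\jb{\ell}^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}\label{sec:final}
Given $\ell$, choose the sign for which $\pm\ell_1\le0$. The half-strip $\Sigma^\pm$ then points away from $\ell$, so $\jb{\ell-k}\gtrsim\jb{\ell}+\jb{k}$ for $k\in\Sigma^\pm$. Apply Lemma~\ref{lem:green} to $u^\pm$ with $r'=r+|b|$, and use \eqref{eq:osc} and \eqref{eq:F}. With $\Sigma=\Sigma^+\cup\Sigma^-$, we obtain for every $\ell\in\Lambda$
\begin{equation}\label{eq:master}
a(\ell)\lesssim\sum_{k\in\Lambda}\frac{\jb{k}^{-2}+a(k)^2}{\jb{\ell-k}^2}
+\sum_{k\in\Sigma}\frac{\jb{k}^{-1}+a(k)}{(\jb{\ell}+\jb{k})^2}.
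\end{equation}
The terms that do not involve $a$ satisfy
\begin{equation}\label{eq:sums}
\sum_{k\in\Lambda}\frac{\jb{k}^{-2}}{\jb{\ell-k}^2}
+\sum_{k\in\Sigma}\frac{\jb{k}^{-1}}{(\jb{\ell}+\jb{k})^2}
\lesssim\sum_{n\ge1}\frac1{n(\jb{\ell}+n)^2}
\lesssim\frac{\log\jb{\ell}}{\jb{\ell}^2}.
\end{equation}
For the first sum, the symmetry $k\leftrightarrow\ell-k$ allows us to restrict to $|k|\le|\ell-k|$, where again $\jb{\ell-k}\gtrsim\jb{\ell}+\jb{k}$.

It is therefore enough to show that $a(k)\lesssim\jb{k}^{-1}$. The terms of \eqref{eq:master} that involve $a$ are then bounded by \eqref{eq:sums} as well.

Let $m(t)=\sup_{|\ell|\ge t}a(\ell)$, and let $|\ell|\ge t\ge1$. By the Cauchy--Schwarz inequality,
\[
\sum_{k\in\Sigma}\frac{a(k)}{(\jb{\ell}+\jb{k})^2}\lesssim t^{-3/2}\|a\| .
\]
Splitting the quadratic term at $|k|=t/2$, and using Cauchy--Schwarz on the outer part, we get
\[
\sum_{k\in\Lambda}\frac{a(k)^2}{\jb{\ell-k}^2}
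\lesssim t^{-2}\|a\|^2+m(t/2)\Big(\sum_{|k|\ge t/2}a(k)^2\Big)^{1/2}.
\]
The last factor tends to zero as $t\to\infty$. Hence there are $C$ and $t_0$ such that
\[
m(t)\le Ct^{-1}+\tfrac14m(t/2)\qquad\text{for }t\ge t_0 .
\]
The function $\mu(t)=t\,m(t)$ is bounded on $(0,t_0]$ and satisfies $\mu(t)\le C+\frac12\mu(t/2)$ for $t\ge t_0$. It is therefore bounded on $(0,\infty)$. This proves $a(k)\lesssim\jb{k}^{-1}$, and with it \eqref{eq:main}.

Finally, $\tilde D_\rho U(\ell)$ and $p_\alpha(\ell)$ are differences of two values of $u$ within distance $|\rho|+|b|$ of $\ell$. Their bounds follow from \eqref{eq:main}. \qed

\end{document}
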